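\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{{\cal H}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cD}{{\cal D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\proof}{\noindent{\em Proof\/:} }
\newcommand{\QED}{\quad\rule{6pt}{6pt}\par\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\title{Many-Body Resonances From Real Eigenvalues In a Box}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We justify the box, or stabilization, method for atoms and molecules between hard walls and for short-range $N$-body systems in periodic boxes. A trace formula recovers resonance energies and widths from the real eigenvalues, with errors exponentially small in the box size. For narrow resonances, the level density averaged over the box size obeys the Breit--Wigner law, and a box of size $\cO(\log(1/\Gamma))$ resolves a width $\Gamma$. No semiclassical limit is taken.
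\end{abstract}

\section{Introduction}
The subject of this paper is the box, or stabilization, method for computing resonances \cite{HT,MCD}, applied to systems of many particles. We prove that resonance energies and widths can be read off from the real eigenvalues of the confined system, with exponential accuracy.

The method rests on a simple picture. Levels that discretize the continuum fall as the box grows, while a long-lived state hardly notices the walls. A plot of the eigenvalues $E_j(\ell)$ against the box size $\ell$ therefore shows a plateau, interrupted by avoided crossings, at each narrow resonance. Mandelshtam, Ravuri and Taylor \cite{MRT} proposed to average the density of levels over $\ell$ and to fit Lorentzians to the result. This prescription has been used, for example, for the autoionizing states of helium \cite{MYB}.

The rigorous results known to us concern one-body problems. Hagedorn and Meller \cite{HM} treat a shape resonance on the line as $\hbar\to0$. They show that the plateau is exponentially close to the resonance, and they bound the gaps by the same Agmon distances that bound the width. The limit of the finite-volume spectral shift function is studied in \cite{BM} on the half line and in \cite{HiMu} in higher dimensions.

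For periodic boxes there is a large physics literature. L\"uscher \cite{Lu} related two-body levels to phase shifts, and quantization conditions for three particles were derived in \cite{PR,HS}. Klos \emph{et al} \cite{Klos} found numerically that avoided crossings also signal three- and four-body resonances, and left the determination of the widths open; see also the discussion in \cite{YYK}.

Our approach uses no scattering theory, so the number and nature of the decay channels play no role. It starts from the observation that a box of complex size $\ell e^{i\theta}$ carries the complex-scaled Hamiltonian. This idea is familiar in computations \cite{MM,GL,YYK}. We apply it to averages over \emph{real} box sizes. If the weight is analytic, Cauchy's theorem moves the average to complex sizes, where the continuum has rotated away and the resonances are isolated eigenvalues. The outcome is Theorem~\ref{th:trace}, a trace formula that requires no subtraction of a free Hamiltonian. Its test functions are of the kind used in Sj\"ostrand's one-body local trace formula \cite{Sj}. Corollary~\ref{cor} extracts the individual resonances from it.

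The Lorentzian fit is more delicate, because it probes energy intervals far shorter than the level spacing. Here we must show that no nonreal box size produces an eigenvalue more than exponentially close above the real axis. We do this by transferring Mourre's estimate to the box and adding a convexity argument. Theorem~\ref{th:BW} is the resulting Breit--Wigner law. Its constants do not depend on the widths.

\section{Hypotheses and Results}
Fix $d,N\ge1$ and $\beta\in(0,\pi/4]$. We put $\nu=dN$, write $x=(x_1,\dots,x_N)\in\R^\nu$, and use polar coordinates $y=r\omega$ in $\R^d$. We consider two kinds of systems. The first includes all atoms and molecules with fixed nuclei.
\begin{itemize}
\item[\textbf{(H1)}] \emph{Hard walls.} With $g\ge0$ and finitely many $Z_k\in\R$, $R_k\in\R^d$,
\[
H=\sum_{j=1}^N\big(-\Delta_j+V(x_j)\big)+\sum_{i<j}\frac{g}{|x_i-x_j|},\qquad
V(y)=V_0(y)-\sum_k\frac{Z_k}{|y-R_k|}.
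\]
The Coulomb terms are absent if $d\le2$. The function $V_0$ is real and bounded. For some $R>\max|R_k|$, $V_0(r\omega)$ extends holomorphically in $r$ to $\{|r|>R,\ |\arg r|<\beta\}$, where it is bounded and tends to $0$ as $|r|\to\infty$, uniformly in $\omega$. The operator $H(\ell)$ is the Dirichlet realization of $H$ on $(\ell\Omega)^N$, where $\Omega\subset\R^d$ is any bounded open set containing $0$.
\end{itemize}
The second describes $N+1$ particles at zero total momentum, in coordinates relative to particle $0$. Yukawa and Gaussian forces of either sign are allowed.
\begin{itemize}
\item[\textbf{(H2)}] \emph{Periodic box.} With $x_0=0$ and $p_j=-i\nabla_j$,
\[
H=\sum_{j=1}^N\frac{p_j^2}{2m_j}+\frac{(p_1+\dots+p_N)^2}{2m_0}+\sum_{0\le i<j\le N}V_{ij}(x_i-x_j).
\]
Each $V_{ij}$ is real and extends holomorphically in $r$ to $\{|\arg r|<\beta\}$, with $|V_{ij}(r\omega)|\le Ce^{-c|r|}$. An additional factor $|r|^{-1}$ is allowed if $d\ge3$. The operator $H(\ell)$ acts on $(\R^d/\ell\Z^d)^N$, with $V_{ij}(y)$ replaced by $\sum_{n\in\Z^d}V_{ij}(y+\ell n)$.
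\end{itemize}
In both cases the particles may carry spin, and all operators may be restricted to the Fermi or Bose subspace for identical particles. We take the Euclidean norm $|x|$ to be invariant under their permutations. The eigenvalues of $H(\ell)$, repeated according to multiplicity, are $E_j(\ell)$. \emph{Thresholds} have their usual meaning: they are the sums of bound state energies of two or more separated clusters, including $0$, taken without regard to symmetry.

Resonances are defined by complex distortion \cite{BC,Hu}. Fix $\theta\in(0,\beta)$. Under \textbf{(H2)} let $v(y)=y$. Under \textbf{(H1)} let $v(y)=\chi_0(|y|)y$, where $\chi_0$ vanishes on $[0,2R]$ and increases slowly until it equals $1$; see Appendix~\ref{app:forms}. For small real $t$, the map
\[
X_t(y)=y+(e^t-1)v(y),
\]
applied to every particle, takes the box of size $\ell$ onto the box of size $e^t\ell$ when $\ell$ is large. We set
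\[
U_tu=(\det DX_t)^{1/2}\,u\circ X_t,\qquad H_t=U_tHU_t^{-1},\qquad H_t(\ell)=U_tH(e^t\ell)U_t^{-1}.
\]
These operators continue analytically to an open rectangle $\cT$, centered at $0$, that contains $\pm i\theta$.

For $t\in\cT$ with $s=\im t\ge0$ we define a closed set $\Sigma_t$. Under \textbf{(H2)} it is the essential spectrum of $H_t$, taken without regard to symmetry. Under \textbf{(H1)}, let $H^{(k)}_t$ be the operator with $k$ particles, where $H^{(0)}_t=0$, and put
\[
\Sigma_t=\bigcup_{k=1}^N\Big(\sigma\big(H_t^{(N-k)}\big)+C_k\Big).
\]
Here $C_1=e^{-2is}[0,\infty)$, and $C_k=\{\rho e^{-i\alpha}:\rho\ge0,\ s\le\alpha\le2s\}$ for $k\ge2$. In both cases $\Sigma_t+e^{-2is}[0,\infty)=\Sigma_t$, and the spectrum of $H_t$ outside $\Sigma_t$ is discrete. The eigenvalues of $H_{i\theta}$ there are the \emph{resonances}. We count them with algebraic multiplicity and include the real ones.

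We average over the box size with a Gaussian weight in $\log\ell$:
\[
\langle F\rangle_{L,b,t_0}=\int_{-t_0}^{t_0}w(t)\,F(Le^t)\,dt,\qquad w(t)=\sqrt{b/\pi}\;e^{-bt^2}.
\]

\begin{theo}\label{th:trace}
Assume \textbf{(H1)} or \textbf{(H2)}. Let $D\subset\C$ be bounded, open and convex, with $\overline D\cap\Sigma_{i\theta}=\emptyset$ and $I=D\cap\R\neq\emptyset$. Let $\varphi$ be holomorphic near $\overline D$, and let $K,\kappa>0$ satisfy
\[
|\varphi|<e^{K}\ \mbox{ on }\overline D,\qquad |\varphi|<e^{-3\kappa}\ \mbox{ on }\partial D\cap\{\im z\le0\}.
\]
Put $b=\kappa n/\theta^2$ and $t_0=\theta\sqrt{3+K/\kappa}$. For each integer $k\ge0$ there are constants $C,\Lambda$ such that, for all integers $n\ge1$ and all $L\ge\Lambda n$,
\begin{equation}\label{eq:trace}
\bigg|\,\Big\langle\sum_{E_j(\ell)\in I}E_j(\ell)^k\,\varphi(E_j(\ell))^n\Big\rangle_{L,b,t_0}
-\sum_{\text{\rm resonances }z\in D}z^k\varphi(z)^n\,\bigg|\le C\,L^\nu e^{-\kappa n}.
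\end{equation}
The same holds if the integral over $t$ is replaced by its Riemann sum on $L^{-1}\Z$, so that only $\cO(L)$ boxes are used.
\end{theo}

Prony's classical method now separates the terms. Let $\mu_k$ be the average in \eqref{eq:trace} with $L=\Lambda n$ and $\Lambda$ large.

\begin{cor}\label{cor}
Let $z_1,\dots,z_m$ be the distinct resonances in $D$ at which $|\varphi|\ge1$. Then $m$ is the largest size for which the Hankel matrix $M_0=(\mu_{i+j})_{0\le i,j<m}$ has a bounded inverse as $n\to\infty$. With $M_1=(\mu_{i+j+1})_{0\le i,j<m}$, the eigenvalues of $M_0^{-1}M_1$ are
\[
z_j+\cO(e^{-cL}),\qquad j=1,\dots,m,
\]
for some $c>0$. Every resonance outside $\Sigma_{i\theta}$ is obtained in this way, and its multiplicity is also determined by the $E_j(\ell)$.
\end{cor}

\noindent\textbf{Remark:} (a) The resonances need not be narrow or simple. The function $\varphi$ can be chosen without knowing them; see Section~\ref{sec:trace}.

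(b) In a periodic box, all resonances uncovered by complex scaling are recovered, however many fragments they decay into. With hard walls the same is true for $N=1$. For $N\ge2$ we also exclude the sectors $C_k$, $k\ge2$. By Lemma~\ref{lem:half}, these affect only resonances whose real part is at or above the double ionization threshold $\inf\sigma(H^{(N-2)})$. We make no claim about resonances inside the sectors.

(c) The average in \eqref{eq:trace} involves large cancellations, so the $E_j(\ell)$ must themselves be known to exponential accuracy.

\medskip
Our second theorem concerns the plain count of levels. The continuum contributes a background that grows with the box, so a Lorentzian stands out only if its width is small compared to a negative power of $L$. We therefore need an estimate that is uniform as the widths tend to zero. Let $H^\lambda=H+\lambda W$, $0\le\lambda\le1$, where $W$ is a potential and all the $H^\lambda$ satisfy the same hypothesis as $H$, with the same $R$ and $\beta$.

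\begin{theo}\label{th:BW}
Assume \textbf{(H1)} or \textbf{(H2)}, and suppose $E_0\in\R$ is not a threshold of $H$. There are positive constants $\vartheta\le\theta$, $\delta$, $a$, $c$, $C$, $\lambda_0$ and $L_0$ with the following property. Let $0\le\lambda\le\lambda_0$ and $L\ge L_0$. Let $z_j=\epsilon_j-i\Gamma_j/2$ be the eigenvalues of $H^\lambda_{i\vartheta}$ in $|z-E_0|<2\delta$. Let $I\subset(E_0-\delta,E_0+\delta)$ be any interval whose endpoints are at distance at least $e^{-cL}$ from every $z_j$. Then
\[
\bigg|\,\Big\langle\#\{j:E_j^\lambda(\ell)\in I\}\Big\rangle_{L,aL,2\vartheta}
-\sum_j\frac1\pi\int_I\frac{\Gamma_j/2}{(E-\epsilon_j)^2+\Gamma_j^2/4}\,dE\,\bigg|
\le C\big(L^{\nu+1/2}|I|+e^{-cL}\big).
\]
A term with $\Gamma_j=0$ is understood as a unit mass at $\epsilon_j$.
\end{theo}

\noindent\textbf{Remark:} (a) The typical case is an embedded eigenvalue $E_0$ that turns into resonances for $\lambda>0$. The doubly excited states of two-electron ions, with $\lambda=g=1/Z$ after scaling, are the standard example \cite{Si}. We assume no lower bound on the widths, such as the Fermi golden rule condition.

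(b) Suppose the disc contains one resonance $\epsilon-i\Gamma/2$, and that $\Gamma>0$ tends to $0$ with $\lambda$. Take $L=c^{-1}\log(2/\Gamma)$. Then every interval within distance $\Gamma^{1/2}$ of $\epsilon$ is admissible, and the error is $\cO(\Gamma^{1/3})$. This window therefore holds $1+\cO(\Gamma^{1/3})$ levels on average, and their distribution has quartiles
\[
\epsilon\pm\tfrac12\Gamma\big(1+\cO(\Gamma^{1/3})\big).
\]
Thus \emph{the width is asymptotically the interquartile range of the plateau}, in a box whose size is only logarithmic in the lifetime.

\section{The Proofs}
Section~\ref{sec:complex} introduces a regularized trace that is holomorphic in the box size. Section~\ref{sec:stab} shows that a large complex box has the correct eigenvalues outside $\Sigma_t$, and no others. Theorem~\ref{th:trace} follows in Section~\ref{sec:trace}. Sections~\ref{sec:near} and \ref{sec:BW} treat energies close to the real axis and prove Theorem~\ref{th:BW}. Three technical lemmas are proved in the Appendix.

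We write $\cH^1$ for the form domain, with norm $\|u\|_1^2=\|\nabla u\|^2+\|u\|^2$, and $\cH^{-1}$ for its dual. Box sizes are always large, and $\ell=\infty$ means the whole space. Constants $c,C>0$ do not depend on $\ell$.

\subsection{Complex Box Sizes}\label{sec:complex}
The following lemma is proved in Appendix~\ref{app:forms}.

\begin{lem}\label{lem:forms}
The maps $H_t(\ell):\cH^1\to\cH^{-1}$ are holomorphic in $t\in\cT$ and bounded uniformly in $t$ and $\ell\le\infty$. For some constant $M$, we have $\re\,(u,(H_t(\ell)+M)u)\ge c\|u\|_1^2$.
\end{lem}

Put $R_M=(H_t(\ell)+M)^{-1}$. The identity
\[
(H_t(\ell)-z)^{-1}=R_M+(z+M)R_M^2+(z+M)^2R_M(H_t(\ell)-z)^{-1}R_M
\]
turns resolvent bounds on $L^2$ into bounds from $\cH^{-1}$ to $\cH^1$. We use this, also for other coercive forms, without further comment.

Fix an integer $p>\nu/2$. The operator $(1-\Delta)^{1/2}R_M(1-\Delta)^{1/2}$ is uniformly bounded. By H\"older's inequality, the trace norm of $R_M^p$ is at most $C\Tr(1-\Delta)^{-p}\le C\ell^\nu$. Under \textbf{(H1)}, the last bound follows by enclosing $\Omega$ in a cube. Hence we can define
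\begin{equation}\label{eq:G}
G_\ell(t,z)=(z+M)^p\Tr\big[R_M^p(H_t(\ell)-z)^{-1}\big]
=\sum_{\zeta\in\sigma(H_t(\ell))}\Big(\frac{z+M}{\zeta+M}\Big)^p\frac1{\zeta-z},
\end{equation}
where the second equality is Lidskii's theorem. For bounded $z$,
\begin{equation}\label{eq:Gbound}
|G_\ell(t,z)|\le C\ell^\nu\,\|(H_t(\ell)-z)^{-1}\|.
\end{equation}

For real $r$ with $t,t+r\in\cT$ we have
\begin{equation}\label{eq:shift}
G_\ell(t+r,z)=G_{e^r\ell}(t,z).
\end{equation}
Indeed, for $z<-M$ both sides are holomorphic in $t$, and they agree for real $t$ by unitary equivalence. The identity extends meromorphically in $z$. Comparing poles, we see that $H_{t+r}(\ell)$ and $H_t(e^r\ell)$ have the same eigenvalues and multiplicities. It also follows that
\[
G(\log\ell+is,z):=G_\ell(is,z)
\]
is holomorphic in $\log\ell+is$ wherever $z\notin\sigma(H_{is}(\ell))$.

\subsection{Stability in Large Complex Boxes}\label{sec:stab}
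We compare the box locally with simpler systems. The partition of unity is constructed in Appendix~\ref{app:part}.

\begin{lem}\label{lem:part}
There is a fixed finite number of real functions $J_\alpha$ on the box, with $\sum J_\alpha^2=1$ and $|\nabla J_\alpha|\le C/\ell$, and there are model operators $A_{\alpha,t}$, such that
\begin{equation}\label{eq:loc}
\|A_{\alpha,t}J_\alpha-J_\alpha H_t(\ell)\|_{\cH^1\to\cH^{-1}}\longrightarrow0\qquad(\ell\to\infty),
\end{equation}
uniformly in $t\in\cT$. We have $J_0=1$ for $|x|\le c\ell$, and $A_{0,t}=H_t$. For $\alpha\ne0$ the models are as follows. Under \textbf{(H2)}, $A_{\alpha,t}$ is $H_t$ without symmetry restriction, and the support of $J_\alpha$ is identified with a subset of $\{|x|\ge c\ell\}\subset\R^\nu$. Under \textbf{(H1)}, for some $k\ge1$,
\[
A_{\alpha,t}=H_t^{(N-k)}\otimes1+1\otimes H^e_t(\ell),\qquad
H_t^e(\ell)=-e^{-2t}\Delta+e^{-t}\sum_{i<j\le k}\frac g{|x_i-x_j|},
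\]
where $H^e_t(\ell)$ has Dirichlet conditions on $(\ell\Omega)^k$.
\end{lem}

Under \textbf{(H2)} we use the Balslev--Combes theorem \cite{BC}, \cite[Sec.~XIII.10]{RS}. It states that $\Sigma_t$ is a union of half lines in the direction $e^{-2is}$, that the rest of $\sigma(H_t)$ is discrete, and that $\sigma(H_t)\subset\{\im z\le0\}$. Under \textbf{(H1)} we prove what we need.

\begin{lem}\label{lem:far}
Let $\im t\ge0$ and $z\notin\Sigma_t$. For $\alpha\ne0$ and large $\ell$,
\[
\|J_\alpha u\|_1\le C\|(A_{\alpha,t}-z)J_\alpha u\|_{-1}.
\]
The spectrum of $H_t$ outside $\Sigma_t$ is discrete.
\end{lem}
\proof Under \textbf{(H2)}, $H_t-z$ is Fredholm, and unit vectors supported in $|x|\ge c\ell$ tend weakly to $0$. This gives the estimate.

Under \textbf{(H1)}, the numerical range of $H^e_t(\ell)$ lies in $C_k$, because $g\ge0$. For any sequence $\ell_n$, the operator $\bigoplus_nH_t^e(\ell_n)$ is therefore m-sectorial with spectrum in $C_k$. Ichinose's lemma \cite[Sec.~XIII.9]{RS} states that $\sigma(A\otimes1+1\otimes A')=\sigma(A)+\sigma(A')$ for m-sectorial $A$ and $A'$. So $z$ is in the resolvent set of the direct sum of the models. Since the sequence is arbitrary, $(A_{\alpha,t}-z)^{-1}$ is bounded uniformly in $\ell$.

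The same $J_\alpha$ and the same argument apply with $\Omega$ replaced by $\R^d$. With \eqref{eq:loc}, and Lemma~\ref{lem:forms} for $J_0u$, they give $\|u\|_1\le C\|(H_t-z)u\|_{-1}+C\|J_0u\|$. Since $J_0$ has compact support, $H_t-z$ is semi-Fredholm. The half line $z-e^{-2is}[0,\infty)$ avoids $\Sigma_t$ and reaches the half plane $\re z<-M$, where $H_t-z$ is invertible. The index is thus $0$, and the analytic Fredholm theorem applies.\QED

Call $\Phi:\C^m\to L^2(\R^\nu)$ \emph{localized} if $e^{c|x|}\Phi$ is bounded for some $c>0$. Fix a smooth cutoff $\chi_\ell(x)=\chi(|x|/\ell)$ with $0\le\chi\le1$, equal to $1$ near $0$ and supported where $J_0=1$. We write $\Phi_\ell=\chi_\ell\Phi$, and $\Phi_\infty=\Phi$.

\begin{prop}\label{prop:stab}
Let $\Phi$ and $\Psi$ be localized, and put $R_\ell=(H_t(\ell)+\Phi_\ell\Psi_\ell^*-z)^{-1}$.
\begin{itemize}
\item[(i)] Suppose $R_\infty$ exists on a compact set of pairs $(t,z)$ with $\im t\ge0$ and $z\notin\Sigma_t$. Then for large $\ell$, $R_\ell$ exists and is uniformly bounded on a fixed neighborhood of that set.
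\item[(ii)] Whenever $R_\ell$ and $R_\infty$ are uniformly bounded, $\Psi_\ell^*R_\ell\Phi_\ell=\Psi^*R_\infty\Phi+\cO(e^{-c\ell})$.
\end{itemize}
\end{prop}
\proof (i) Fix $(t,z)$, and let $\psi=(H_t(\ell)+\Phi_\ell\Psi^*_\ell-z)u$. The operator $\Phi_\ell\Psi_\ell^*$ commutes with $J_0$, is annihilated by the other $J_\alpha$, and tends to $\Phi\Psi^*$ in norm. So \eqref{eq:loc} gives
\[
\|J_\alpha u\|_1\le C\|\psi\|_{-1}+o(1)\|u\|_1,
\]
by hypothesis if $\alpha=0$ and by Lemma~\ref{lem:far} otherwise. Summing over $\alpha$, we get $\|u\|_1\le C\|\psi\|_{-1}$. The box operator has compact resolvent, so this implies invertibility. A Neumann series and compactness give the uniformity.

(ii) We use the method of Combes and Thomas \cite{CT}. Conjugation by $e^{\mu\min(|x|,\rho)}$ changes $H_t+\Phi\Psi^*$ by $\cO(|\mu|)$ as a map $\cH^1\to\cH^{-1}$, uniformly in $\rho$. For small $\mu>0$ and a unit vector $e$, the function $u=R_\infty\Phi e$ therefore satisfies $\|e^{\mu|x|}u\|_1\le C$. On the support of $\chi_\ell$, the potentials in $H_t(\ell)$ and $H_t$ differ by $\cO(e^{-c\ell})$. Hence
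\[
(H_t(\ell)+\Phi_\ell\Psi_\ell^*-z)\chi_\ell u=\Phi_\ell e+\cO(e^{-c\ell})\quad\mbox{in }\cH^{-1}.
\]
Now apply $\Psi_\ell^*R_\ell$.\QED

\begin{prop}\label{prop:conv}
Let $\im t\ge0$. Let $D$ be bounded, open and convex, with $\overline D\cap\Sigma_t=\emptyset$ and $\partial D\cap\sigma(H_t)=\emptyset$. For large $\ell$ and all $f$ holomorphic near $\overline D$,
\[
\Big|\sum_{\zeta\in\sigma(H_t(\ell))\cap D}f(\zeta)-\sum_{\zeta\in\sigma(H_t)\cap D}f(\zeta)\Big|\le Ce^{-c\ell}\max_{\partial D}|f|.
\]
\end{prop}
\proof Let $P$ be the Riesz projection of $H_t$ for $D$. Conjugating the resolvent on $\partial D$ as above, we find that $P$ and $P^*$ map compactly supported functions to exponentially decaying ones. Since $P$ has finite rank, these images fill the ranges of $P$ and $P^*$. Fix $h>\mathrm{diam}\,D$. We can then write $hP=\Phi\Psi^*$ with localized $\Phi,\Psi$, and $H_t+hP-z$ is invertible for $z$ near $\overline D$.

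By Proposition~\ref{prop:stab}, the functions $\det(1-\Psi_\ell^*R_\ell\Phi_\ell)$ are holomorphic near $\overline D$ and converge there at the rate $e^{-c\ell}$. By the Weinstein--Aronszajn formula \cite[Sec.~IV.6]{Kato}, their zeros are the eigenvalues of $H_t(\ell)$, with algebraic multiplicity, for $\ell\le\infty$. The argument principle completes the proof.\QED

\begin{lem}\label{lem:half}
For $\im t\ge0$, the sets $\Sigma_t$ and $\sigma(H_t)$ lie in $\{\im z\le0\}$. Under \textbf{(H1)} they also lie in $\{\re z\ge\inf\sigma(H)\}$.
\end{lem}
\proof Only \textbf{(H1)} needs proof. We use induction on $N$. Since $\inf\sigma(H)\le\inf\sigma(H^{(k)})$ for $k<N$, the claim for $\Sigma_t$ follows from the induction hypothesis.

Let $z_0$ lie outside the stated quadrant. The set of $t\in\cT\cap\{\im t\ge0\}$ with $z_0\in\sigma(H_t)$ is closed and omits $0$. We show that it is open, and hence empty. Let $t_*$ belong to it, and isolate $z_0$ in a small disc. For $k\ge1$, the sums $\sum(\zeta-z_0)^k$ over the eigenvalues of $H_t$ in this disc are holomorphic near $t_*$ and vanish at $t_*$. By \eqref{eq:shift} and Proposition~\ref{prop:conv}, they also vanish at $t_*+r$ for small real $r$. So they vanish identically, and $z_0$ remains an eigenvalue near $t_*$.\QED

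\subsection{Proof of Theorem \ref{th:trace} and Corollary \ref{cor}}\label{sec:trace}
Let $f(z)=z^k\varphi(z)^n$ and $S(\ell)=\sum_{E_j(\ell)\in I}f(E_j(\ell))$, and let $S_\infty$ be the sum of $f$ over the resonances in $D$. All box sizes below lie between $Le^{-t_0-1}$ and $Le^{t_0+1}$. A slight dilation of $D$ about a point of $I$ changes $S(\ell)$ and $S_\infty$ by $\cO(L^\nu e^{-3\kappa n})$. So we may assume that no resonance lies on $\partial D$.

\subsubsection{Real box sizes}
Split $\partial D$ into a compact arc $\gamma\subset\{\im z>0\}$ and a complementary arc $\gamma'$, so that $|\varphi|<e^{-3\kappa}$ on a neighborhood of $\overline{\gamma'}$. Define
\[
S^+(\tau)=-\frac1{2\pi i}\int_\gamma f(z)\,G(\tau,z)\,dz.
\]
We claim that
\begin{equation}\label{eq:real}
S(\ell)=S^+(\log\ell)+\cO(L^\nu e^{-3\kappa n}).
\end{equation}
Put $q(z)=f(z)(z+M)^p$. We use Cauchy's formula on $\partial D$ for each term of \eqref{eq:G}, and the bound $\sum_j(E_j(\ell)+M)^{-p}\le CL^\nu$. It then suffices to show that
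\[
\int_{\gamma'}\frac{q(z)}{E-z}\,dz=\cO(e^{-3\kappa n})
\]
uniformly for real $E\notin\partial D$. An eigenvalue at an endpoint of $I$ is covered by continuity from outside $I$.

The bound is clear when $E$ stays away from $\gamma'$. For $E$ near $\gamma'$, Cauchy's estimate gives $|q(z)-q(E)|\le Ce^{-3\kappa n}|z-E|$ on $\gamma'$. Moreover, $\int_{\gamma'}dz/(E-z)$ is bounded, because $\gamma'$ is a convex arc with nonreal endpoints. This proves \eqref{eq:real}.

\subsubsection{Rotation of the box}
Let $F(t)=S^+(\log L+t)-S_\infty$. We apply Lemma~\ref{lem:half} and Proposition~\ref{prop:stab}~(i) with $\Phi=\Psi=0$. For some $s_1\in(0,\theta)$, they bound $(H_{is}(\ell)-z)^{-1}$ uniformly for $z\in\gamma$ and $-s_1\le s\le\theta$. By \eqref{eq:Gbound}, $F$ is holomorphic and
\[
|F(t)|\le CL^\nu e^{Kn}\qquad\mbox{for }|\re t|\le t_0+1,\quad -s_1\le\im t\le\theta.
\]
For $s=\theta$ the resolvent is uniformly bounded on all of $\partial D$. We may then add $\gamma'$ to the contour at a cost $\cO(L^\nu e^{-3\kappa n})$. The closed contour gives the sum of $f$ over $\sigma(H_{i\theta}(\ell))\cap D$. By Proposition~\ref{prop:conv}, this is $S_\infty+\cO(e^{Kn-c\ell})$. If $\Lambda$ is large, we conclude that
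\[
|F(t)|\le CL^\nu e^{-3\kappa n}\qquad\mbox{for }\im t=\theta.
\]

Now deform $[-t_0,t_0]$ into the other three sides of the rectangle of height $\theta$. On the top, $|w|\le C\sqrt n\,e^{\kappa n}$. On the vertical sides,
\[
|w|\le C\sqrt n\,e^{-b(t_0^2-\theta^2)}=C\sqrt n\,e^{-(K+2\kappa)n}.
\]
Hence $\int_{-t_0}^{t_0}wF\,dt=\cO(L^\nu\sqrt n\,e^{-2\kappa n})$. The term $(1-\int_{-t_0}^{t_0}w\,dt)S_\infty$ obeys the same bound. Together with \eqref{eq:real}, this proves \eqref{eq:trace}.

For the Riemann sum, move $t_0$ by at most $1/L$ to a point of $L^{-1}(\Z+\frac12)$, without changing the sample points. Integrate $w(t)S^+(\log L+t)\cot(\pi Lt)$ around the rectangle $|\re t|\le t_0$, $|\im t|\le s_1$. On its boundary, $\cot(\pi Lt)=\mp i+\cO(e^{-2\pi L|\im t|})$ for $\pm\im t\ge0$. So the sum and the integral differ by at most
\[
CL^\nu\sqrt n\,\big(e^{(K+\kappa)n-2\pi s_1L}+e^{-2\kappa n}\big),
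\]
which is acceptable for large $\Lambda$. The discrete weights have bounded total mass, so \eqref{eq:real} applies as before.\QED

\subsubsection{The individual resonances}
Let $n_j$ be the multiplicity of $z_j$. The remaining resonances in $D$ are finite in number and have $|\varphi|<1$. Therefore
\begin{equation}\label{eq:mom}
\mu_k=\sum_{j=1}^mn_j\,\varphi(z_j)^n z_j^k+\cO(e^{-cL}).
\end{equation}
Let $Y=(z_j^k)_{j,k}$ be the $m\times m$ Vandermonde matrix, and let $N_0={\rm diag}(n_j\varphi(z_j)^n)$ and $Z={\rm diag}(z_j)$. Then
\[
M_0=Y^{T}\big(N_0+\cO(e^{-cL})\big)Y,\qquad M_1=Y^{T}\big(N_0Z+\cO(e^{-cL})\big)Y.
\]
Since $\|N_0^{-1}\|\le1$, the inverse of $M_0$ is bounded, and $YM_0^{-1}M_1Y^{-1}=Z+\cO(e^{-cL})$. Any larger Hankel matrix is within $\cO(e^{-cL})$ of a singular one. Once the $z_j$ are known, \eqref{eq:mom} determines the $n_j$.

Finally, let $z\notin\Sigma_{i\theta}$ with $\im z\le0$. The half line $z-e^{-2i\theta}[0,\infty)$ avoids $\Sigma_{i\theta}$ and enters the upper half plane. A thin neighborhood of a segment of it is an admissible $D$ that contains $z$. Given any compact convex subset of $D$, Runge's theorem provides a polynomial $\varphi$ that is close to $2$ on this subset and close to $0$ on the arc $\partial D\cap\{\im z\le0\}$.\QED

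\subsection{Energies Close to the Real Axis}\label{sec:near}
We now assume the hypotheses of Theorem~\ref{th:BW}. The form $B(\ell)=-\partial_tH_t(\ell)|_{t=0}$ measures how fast the levels fall as the box grows. Near $E_0$ it is positive, except on finitely many localized states. This is proved in Appendix~\ref{app:mourre}.

\begin{lem}\label{lem:mourre}
There is an isometry $\Phi:\C^m\to L^2(\R^\nu)$, whose range consists of polynomials times $e^{-|x|^2}$, such that for all large $\ell\le\infty$,
\[
(u,B(\ell)u)+C\|(H(\ell)-E_0)u\|_{-1}^2+C\|\Phi_\ell^*u\|^2\ge c\|u\|_1^2.
\]
\end{lem}

We remove these states by absorption. The maps $U_t\Phi$ are holomorphic in $t\in\cT$ and uniformly localized, since $\re\,(X_t(x)\cdot X_t(x))\ge c|x|^2$. Suppressing $\ell$, we put
\[
\Theta_t=\chi_\ell U_t\Phi,\qquad H^\sharp_t(\ell)=H^\lambda_t(\ell)-i\,\Theta_t\Theta_{\bar t}^*.
\]
This family is holomorphic in $t$. We increase $M$ so that Lemma~\ref{lem:forms} holds for it as well. From here on $t=r+is$ and $\eta=\im z$, and all constants are independent of $\lambda$.

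\begin{prop}\label{prop:sharp}
There is $\delta_1\in(0,1)$ with the following property. If $|t|$, $|z-E_0|$ and $\lambda$ are at most $\delta_1$, and $s,\eta\ge0$ are not both zero, then for all large $\ell\le\infty$,
\[
\|(H_t^\sharp(\ell)-z)^{-1}\|\le C/(s+\eta).
\]
\end{prop}
\proof As forms, $H^\lambda_t(\ell)=H^\lambda_r(\ell)-isB(\ell)+\cO(s\delta_1)$. The Hermitian part of $\Theta_t\Theta^*_{\bar t}$ is $\Theta_r\Theta_r^*+\cO(s^2)$, because the term linear in $s$ is anti-Hermitian. So $\psi=(H_t^\sharp(\ell)-z)u$ satisfies
\[
\|\psi\|\,\|u\|\ge-\im\,(u,\psi)\ge\eta\|u\|^2+\|\Theta_r^*u\|^2+s\,(u,B(\ell)u)-Cs\delta_1\|u\|_1^2.
\]
We also have
\[
\|(H(\ell)-E_0)u\|_{-1}+\|\Phi_\ell^*u\|\le C\big(\|\psi\|+\|\Theta_r^*u\|+\delta_1\|u\|_1\big).
\]
Inserting Lemma~\ref{lem:mourre} and taking $\delta_1$ small, we obtain
\[
(\eta+cs/2)\|u\|^2\le\|\psi\|\,\|u\|+Cs\|\psi\|^2.
\]
This is the required a priori bound. The operator is invertible when $s=0<\eta$. The parameter set is connected, so it is invertible throughout.\QED

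Fix $\vartheta\le\theta$ with $0<6\vartheta\le\delta_1$. For $|z-E_0|\le\delta_1$ and $\eta>0$, consider the matrices
\[
Q_\ell(t,z)=\Theta_{\bar t}^*\,(H_t^\sharp(\ell)-z)^{-1}\,\Theta_t .
\]
On the rectangle $|r|\le5\vartheta$, $0\le s\le2\vartheta$ they are holomorphic in $t$ and bounded by $C/\eta$. By unitary equivalence, $Q_\infty(t,z)$ is independent of real $t$, and hence of $t$. We call it $Q(z)$. Propositions~\ref{prop:sharp} and \ref{prop:stab}~(ii) give
\begin{equation}\label{eq:top}
\|Q_L(t,z)-Q(z)\|\le Ce^{-c_1L}\qquad\mbox{for }\vartheta\le s\le2\vartheta.
\end{equation}
For real $t$ and $\ell\le\infty$ we have
\begin{equation}\label{eq:contr}
\|Q_\ell(t,z)\|\le(1+\eta)^{-1}.
\end{equation}
To see this, let $u=(H_t^\sharp(\ell)-z)^{-1}\Theta_te$. Taking imaginary parts gives $\|Q_\ell e\|^2+\eta\|u\|^2\le\|Q_\ell e\|\,\|e\|$. Also $\|Q_\ell e\|\le\|u\|$, since $\|\Theta_t\|\le1$.

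The next proposition is the key step. It extends the contraction property to complex box sizes, for exponentially small $\eta$.

\begin{prop}\label{prop:convex}
There is $c_2>0$ such that $\|Q_L(t,z)\|\le1-\eta/4$ whenever $L$ is large, $\eta\ge e^{-c_2L}$, $|r|\le2\vartheta$ and $0\le s\le\vartheta$.
\end{prop}
\proof We may assume $s>0$. With $h=c_1/(8\vartheta^2)$, consider the damped Poisson kernel
\[
k(\tau)=\frac s\pi\,\frac{\exp\big(-hL[(\tau-r)^2+s^2]\big)}{(\tau-r)^2+s^2}.
\]
Its residue at $\tau=t$ is $1/(2\pi i)$. On the real axis it is positive, and its integral $k_0$ over $|\tau-r|\le3\vartheta$ is at most $1$.

Integrate $k(\tau)(Q_L(\tau,z)-Q(z))$ around the rectangle $|\re\tau-r|\le3\vartheta$, $0\le\im\tau\le2\vartheta$. On the top, $|k|\le Ce^{c_1L/2}$ and \eqref{eq:top} applies. On the vertical sides, $|k|\le Ce^{-5c_1L/8}$. Therefore
\[
Q_L(t,z)=(1-k_0)\,Q(z)+\int_{r-3\vartheta}^{r+3\vartheta}k(\tau)\,Q_L(\tau,z)\,d\tau+\cO\big(e^{-c_1L/2}/\eta\big).
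\]
Apart from the error, this is a convex combination of matrices that satisfy \eqref{eq:contr}. Since $(1+\eta)^{-1}\le1-\eta/2$, the choice $c_2=c_1/6$ works.\QED

\subsection{Proof of Theorem \ref{th:BW}}\label{sec:BW}
Put $\cD_L(t,z)=\det(1+iQ_L(t,z))$ and $\cD(z)=\det(1+iQ(z))$. Primes denote derivatives in $z$.

\subsubsection{The resonances}
By Proposition~\ref{prop:sharp} at $t=i\vartheta$, $z=E_0$, the function $Q(z)=Q_\infty(i\vartheta,z)$ extends holomorphically to a disc $|z-E_0|<3\delta$. The disc is independent of $\lambda$, and $Q$ is continuous in $\lambda$. We take $4\delta\le\delta_1$. By the Weinstein--Aronszajn formula, the zeros of $\cD$ are the eigenvalues of $H^\lambda_{i\vartheta}$. By \eqref{eq:contr}, none lies in the upper half plane.

Decrease $\delta$ so that for $\lambda=0$ no zero lies on $|z-E_0|=2\delta$. For small $\lambda_0$, $|\cD|$ is then uniformly bounded below on this circle. Cauchy's formula gives
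\begin{equation}\label{eq:poles}
-\frac{\cD'(z)}{\cD(z)}=\sum_j\frac1{z_j-z}+\cO(1)\qquad\mbox{for }|z-E_0|\le3\delta/2.
\end{equation}

\subsubsection{The averaged trace}
Define $G^\sharp_L$ by \eqref{eq:G}, with $H_t^\sharp(L)$ in place of $H_t(\ell)$, and let $G_L$ refer to $H^\lambda_t(L)$. We have
\[
(z+M)^pR_M^p(H^\lambda_t(L)-z)^{-1}=(H^\lambda_t(L)-z)^{-1}-\sum_{j=0}^{p-1}(z+M)^jR_M^{j+1}.
\]
Passing to $H^\sharp_t(L)$ changes the last sum by an operator of bounded rank and norm. The trace of the difference of the resolvents is a logarithmic derivative of $\cD_L$. Hence, for real $t$,
\begin{equation}\label{eq:split}
G_L(t,z)=G_L^\sharp(t,z)-\frac{\cD_L'(t,z)}{\cD_L(t,z)}+\cO(1).
\end{equation}
Let $a=c_1/(2\vartheta^2)$ and $z=E+i\eta$, where $|E-E_0|\le5\delta/4$ and $\eta=e^{-c_3L}$ with a small $c_3\in(0,c_2)$. We integrate \eqref{eq:split} over $|t|\le2\vartheta$ against $w(t)=\sqrt{aL/\pi}\,e^{-aLt^2}$.

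For the first term, we move the contour to $s=L^{-1/2}$. There $\int|w|\le e^a$, and $|G_L^\sharp|\le CL^{\nu+1/2}$ by Proposition~\ref{prop:sharp}. The vertical sides contribute $\cO(L^\nu e^{-4a\vartheta^2L}/\eta)$.

For the second term, we move the contour to $s=\vartheta$. No pole is crossed, because Proposition~\ref{prop:convex} gives $\|(1+iQ_L)^{-1}\|\le4/\eta$. We write $\cD_L'/\cD_L=i\Tr[(1+iQ_L)^{-1}Q_L']$ and use Cauchy's estimate on a disc of radius $\eta/2$ about $z$. This shows that $\cD_L'/\cD_L=\cO(\eta^{-3})$ on the whole rectangle. By \eqref{eq:top}, it also shows that $\cD_L'/\cD_L-\cD'/\cD=\cO(\eta^{-3}e^{-c_1L})$ on the top. Thus the average of $\cD_L'/\cD_L$ differs from $\cD'/\cD$ by at most
\[
C\sqrt L\,\eta^{-3}\big(e^{-c_1L/2}+e^{-3a\vartheta^2L}\big).
\]
For small $c_3$ these exponential errors are bounded. With \eqref{eq:poles}, we arrive at
\begin{equation}\label{eq:avG}
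\int_{-2\vartheta}^{2\vartheta}w(t)\,G_L(t,E+i\eta)\,dt=\sum_j\frac1{z_j-E-i\eta}+\cO(L^{\nu+1/2}).
\end{equation}

\subsubsection{Removal of the smoothing}
Let $\rho_L$ be the averaged counting measure of the eigenvalues in $[E_0-1,E_0+1]$. Its mass is $\cO(L^\nu)$. Let $\rho$ be the sum of the Lorentzian measures in the theorem, and let $P_\eta(E)=\eta/(\pi(E^2+\eta^2))$.

In \eqref{eq:G}, each eigenvalue $\zeta$ in this window contributes $(\zeta-z)^{-1}+\cO(1)$. The others contribute $\cO(L^\nu)$ in total. So the imaginary part of \eqref{eq:avG} reads
\[
P_\eta*\rho_L=P_\eta*\rho+\cO(L^{\nu+1/2})\qquad\mbox{on }|E-E_0|\le5\delta/4.
\]
Put $\varepsilon=\eta^{1/2}$. The mass of $P_\eta$ outside $[-\varepsilon,\varepsilon]$ is $\cO(\varepsilon)$. We integrate the last equation over $I$ lengthened, and then shortened, by $\varepsilon$ at each end. This gives
\[
\rho(I^-)-CL^{\nu+1/2}(|I|+\varepsilon)\le\rho_L(I)\le\rho(I^+)+CL^{\nu+1/2}(|I|+\varepsilon),
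\]
where $I^\pm$ is $I$ lengthened or shortened by $2\varepsilon$ at each end.

The $j$-th Lorentzian is at most $1/(\pi|E-z_j|)$. If the endpoints of $I$ are at distance at least $\eta^{1/4}$ from the $z_j$, it follows that $\rho(I^+\setminus I^-)\le C\eta^{1/4}$. The theorem follows with $c=c_3/4$.\QED

\appendix
\section{The Distorted Operators}\label{app:forms}
We prove Lemma~\ref{lem:forms}. Fix $\theta'\in(\theta,\beta)$. Under \textbf{(H2)}, the kinetic energy is multiplied by $e^{-2t}$, and the potentials become $\sum_nV_{ij}(e^t(y+\ell n))$. These are holomorphic in $t$. They are bounded by $C$, or by $C+C/{\rm dist}(y,\ell\Z^d)$ if $d\ge3$. Hardy's inequality makes them infinitesimally form bounded, uniformly in $\ell$.

Under \textbf{(H1)}, we choose $\chi_0$ smooth with $0\le r\chi_0'(r)\le\varepsilon_0$. Then $Dv=\chi_0+r\chi_0'\,\omega\otimes\omega$ is symmetric with spectrum in $[0,1+\varepsilon_0]$. For $\xi\in[0,1]$, the number $1+(e^{is}-1)\xi$ lies on the chord from $1$ to $e^{is}$. So for small $\varepsilon_0$ and $\cT$,
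\[
1+(e^t-1)\xi\in\{\zeta:\tfrac12<|\zeta|<2,\ |\arg\zeta|<\theta'\}\qquad\mbox{for }t\in\cT,\ \xi\in[0,1+\varepsilon_0].
\]
In particular, $V_0\circ X_t$ is holomorphic and bounded. The kinetic form of one particle is
\[
\int(\nabla-b_t)\bar u\cdot(DX_t)^{-2}(\nabla-b_t)u\,dy,\qquad b_t=\tfrac12\nabla\log\det DX_t .
\]
Its coefficients are bounded and holomorphic, and $\re\,(DX_t)^{-2}\ge\frac14\cos2\theta'>0$.

Next, $X_t(y)-X_t(y')=(1+(e^t-1)\Xi)(y-y')$, where $\Xi$ is an average of $Dv$. The bilinear square of this vector therefore has real part at least $\frac14\cos(2\theta')\,|y-y'|^2$. Since $X_t(R_k)=R_k$, each Coulomb term continues holomorphically and is bounded by a constant times its modulus at $t=0$. This is Hunziker's argument \cite{Hu}. Hardy's inequality again finishes the proof.\QED

\section{The Partition of Unity}\label{app:part}
We prove Lemma~\ref{lem:part}. Commuting $J_\alpha$ through the kinetic form costs $\cO(1/\ell)$ as a map $\cH^1\to\cH^{-1}$. So it suffices to arrange that, on the support of $J_\alpha$, the operators $H_t(\ell)$ and $A_{\alpha,t}$ differ by a potential that tends uniformly to $0$.

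\subsection{Hard Walls}
Let $\rho_n=4^nc_0\ell$ for $n=0,\dots,N$, where $c_0$ is so small that $\{|y|\le3\rho_N\}\subset\ell\Omega$. Choose smooth $f_0,f_1\ge0$. We require that $f_0=1$ on $[0,1]$ and $f_0=0$ on $[2,\infty)$, and that $f_1=0$ on $[0,3]$ and $f_1=1$ on $[4,\infty)$. For $S\subset\{1,\dots,N\}$ put
\[
j_{n,S}(x)=\prod_{i\in S}f_0(|x_i|/\rho_n)\prod_{i\notin S}f_1(|x_i|/\rho_n).
\]
One of the $N+1$ shells $\rho_n<|y|<4\rho_n$ contains no particle, so $\sum j_{n,S}^2\ge1$. Divide each $j_{n,S}$ by the square root of this sum. The quotients with $|S|<N$ are the $J_\alpha$ with $\alpha\neq0$. The square root of the sum of the squares of the others is $J_0$. All these functions are Lipschitz with constant $\cO(1/\ell)$.

On the support of $j_{n,S}$, the particles in $S$ stay away from the wall. The other $k=N-|S|$ particles are at distance at least $c_0\ell$ from them and from the origin, and $X_t$ acts on them as a dilation. Their external potential and their repulsion from $S$ tend to $0$. Dropping these terms gives the stated model. The function $j_{n,S}$ is symmetric in the variables of $S$, so $H_t^{(N-k)}$ may be taken with the same statistics as $H$.

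\subsection{The Periodic Box}
First let $\ell=1$. Lift a point of the torus so that all $x_j\in[-\frac12,\frac12)^d$. Then $x_i-x_j+n\ne0$ for all $n\in\Z^d\setminus\{0\}$ and all $0\le i<j\le N$. On a small ball about the lift, $|x_i-x_j+n|\ge c|n|$. Finitely many such balls cover the torus.

Take a smooth quadratic partition of unity subordinate to them, in which $J_0$ is a function of $|x|$ that equals $1$ near $0$. Then dilate by $\ell$. On each lifted support, the terms $V_{ij}(e^t(x_i-x_j+\ell n))$ with $n\neq0$ add up to $\cO(e^{-c\ell})$, and what remains is $H_t$.\QED

\section{Mourre's Estimate in the Box}\label{app:mourre}
We prove Lemma~\ref{lem:mourre}. Let $H'$ be $H$ or one of the $H^{(k)}$, without symmetry restriction. Put $B'=-\partial_tH'_t|_{t=0}$, and let $\Pi$ be the spectral projection of $H'$ for $(E-\delta,E+\delta)$. When $v(y)=y$, $B'$ is the commutator of $H'$ with the generator of dilations. For this commutator, the $N$-body Mourre theorem \cite{PSS,FH}, \cite[Sec.~9.4]{ABG} states the following, for sufficiently small $\delta$.
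\begin{itemize}
\item[(M1)] If $E$ is not a threshold, then $\Pi B'\Pi\ge c\Pi-\Pi{\cal K}\Pi$, with $c>0$ and ${\cal K}\ge0$ compact.
\item[(M2)] If $E$ is also not an eigenvalue, one can take ${\cal K}=0$.
\item[(M3)] For any $E\in\R$ and $\varepsilon>0$, one has $\Pi B'\Pi\ge-\varepsilon\Pi$.
\end{itemize}
The theorem requires that $V(1-\Delta)^{-1}$ and $(1-\Delta)^{-1}(y\cdot\nabla V)(1-\Delta)^{-1}$ be compact for each potential $V$ in $H'$. This holds here. Cauchy's estimate controls $r\partial_rV$ at infinity, and for a compactly supported piece of $V$ one writes $y\cdot\nabla V=[y\cdot\nabla,V]$.

The three statements also hold for the field $v$ used under \textbf{(H1)}. For $u\in C_0^\infty$ we have $(u,B'u)=2\re\,(H'u,{\cal A}_vu)$, where ${\cal A}_v=\sum_j\big(v(x_j)\cdot\nabla_j+\frac12{\rm div}\,v(x_j)\big)$. This differs from the commutator with dilations by $2\re\,((H'-E)u,{\cal A}_{v-y}u)$. Since $v-y$ has compact support, the expression for the difference extends to the domain of $H'$. It is $\cO(\delta)\|u\|^2$ on the range of $\Pi$.

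Now consider a model $A=H'\otimes1+1\otimes H^e_0(\ell)$ under \textbf{(H1)}, with $H'=H^{(N-k)}$ and $k\ge1$. The formula for $H^e_t(\ell)$ gives $-\partial_tH^e_t(\ell)|_{t=0}\ge H^e_0(\ell)\ge0$. Hence
\[
B_A:=-\partial_tA_t|_{t=0}\ \ge\ B'\otimes1+1\otimes H_0^e(\ell).
\]
On the eigenspace $H^e_0(\ell)=\xi\ge0$, we must bound $B'+\xi$ from below at energies of $H'$ near $E_0-\xi$. For $\xi>0$, (M3) gives a positive bound. For $\xi=0$, (M2) does, since thresholds and eigenvalues of $H'$ are thresholds of $H$. Each bound persists for nearby $\xi$, and only a compact range of $\xi$ matters. So (M1) holds for $A$ and $B_A$ at $E_0$, with ${\cal K}=0$ and with $c,\delta$ independent of $\ell$.

Every model $A=A_{\alpha,0}$, under either hypothesis, thus satisfies (M1) at $E_0$. Write $u=\Pi u+(1-\Pi)u$, with $\Pi$ the spectral projection of $A$. We have
\[
\|\Pi u\|_1\le C\|\Pi u\|,\qquad \|(1-\Pi)u\|_1\le C\|(A-E_0)u\|_{-1},
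\]
and $B_A$ is a bounded form on $\cH^1$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:model}
(u,B_Au)+C\|(A-E_0)u\|_{-1}^2+2(u,{\cal K}u)\ge c\|u\|_1^2.
\end{equation}

We apply \eqref{eq:model} to each $J_\alpha u$. For $\alpha\ne0$ the compact term is either absent or $o(1)\|u\|^2$, because $J_\alpha u$ is supported in $|x|\ge c\ell$. For $\alpha=0$ we use that polynomials times $e^{-|x|^2}$, of the given symmetry type, are dense. For any $\varepsilon>0$ we can therefore choose $\Phi$ with $(u,{\cal K}u)\le\varepsilon\|u\|^2+C\|\Phi^*u\|^2$. Moreover, $\Phi^*J_0u=\Phi_\ell^*u+o(1)\|u\|$.

By Cauchy's estimate, \eqref{eq:loc} may be differentiated at $t=0$. Hence
\begin{gather*}
\sum_\alpha(J_\alpha u,B_{A_\alpha}J_\alpha u)=(u,B(\ell)u)+o(1)\|u\|_1^2,\\
\|(A_{\alpha,0}-E_0)J_\alpha u\|_{-1}\le C\|(H(\ell)-E_0)u\|_{-1}+o(1)\|u\|_1 .
\end{gather*}
Since $\sum\|J_\alpha u\|_1^2\ge\|u\|_1^2$, summing \eqref{eq:model} over $\alpha$ proves the lemma for finite $\ell$. For $\ell=\infty$, we apply \eqref{eq:model} directly to $A=H$.\QED

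\begin{thebibliography}{99}
\bibitem{ABG} W.~Amrein, A.~Boutet de Monvel, and V.~Georgescu. {\em $C_0$-Groups, Commutator Methods and Spectral Theory of $N$-Body Hamiltonians}. Birkh\"auser, 1996.

\bibitem{BC} E.~Balslev and J.-M.~Combes. Spectral properties of many-body Schr\"odinger operators with dilatation-analytic interactions. {\em Commun. Math. Phys.}, 22:280--294, 1971.

\bibitem{BM} V.~Borovyk and K.~A.~Makarov. On the weak and ergodic limit of the spectral shift function. arXiv:0911.3880.

\bibitem{CT} J.-M.~Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. {\em Commun. Math. Phys.}, 34:251--270, 1973.

\bibitem{FH} R.~Froese and I.~Herbst. A new proof of the Mourre estimate. {\em Duke Math. J.}, 49:1075--1085, 1982.

\bibitem{GL} P.~Guo and B.~Long. Visualizing resonances in finite volume. arXiv:2007.10895.

\bibitem{HM} G.~A.~Hagedorn and B.~Meller. Resonances in a box. arXiv:math-ph/9810018.

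\bibitem{HS} M.~T.~Hansen and S.~R.~Sharpe. A relativistic, model-independent, three-particle quantization condition. arXiv:1408.5933.

\bibitem{HT} A.~U.~Hazi and H.~S.~Taylor. Stabilization method of calculating resonance energies: model problem. {\em Phys. Rev. A}, 1:1109, 1970.

\bibitem{HiMu} P.~D.~Hislop and P.~M\"uller. The spectral shift function for compactly supported perturbations of Schr\"odinger operators on large bounded domains. {\em Proc. Amer. Math. Soc.}, 138:2141--2150, 2010.

\bibitem{Hu} W.~Hunziker. Distortion analyticity and molecular resonance curves. {\em Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 45:339--358, 1986.

\bibitem{Kato} T.~Kato. {\em Perturbation Theory for Linear Operators}. Springer, 1980.

\bibitem{Klos} P.~Klos, S.~K\"onig, H.-W.~Hammer, J.~E.~Lynn, and A.~Schwenk. Signatures of few-body resonances in finite volume. arXiv:1805.02029.

\bibitem{Lu} M.~L\"uscher. Two-particle states on a torus and their relation to the scattering matrix. {\em Nucl. Phys. B}, 354:531--578, 1991.

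\bibitem{MCD} C.~H.~Maier, L.~S.~Cederbaum, and W.~Domcke. A spherical-box approach to resonances. {\em J. Phys. B}, 13:L119--L124, 1980.

\bibitem{MRT} V.~A.~Mandelshtam, T.~R.~Ravuri, and H.~S.~Taylor. Calculation of the density of resonance states using the stabilization method. {\em Phys. Rev. Lett.}, 70:1932, 1993.

\bibitem{MM} C.~W.~McCurdy and J.~F.~McNutt. On the possibility of analytically continuing stabilization graphs to determine resonance positions and widths accurately. {\em Chem. Phys. Lett.}, 94:306, 1983.

\bibitem{MYB} J.~M\"uller, X.~Yang, and J.~Burgd\"orfer. Calculation of resonances in doubly excited helium using the stabilization method. {\em Phys. Rev. A}, 49:2470, 1994.

\bibitem{PSS} P.~Perry, I.~M.~Sigal, and B.~Simon. Spectral analysis of $N$-body Schr\"odinger operators. {\em Ann. of Math.}, 114:519--567, 1981.

\bibitem{PR} K.~Polejaeva and A.~Rusetsky. Three particles in a finite volume. {\em Eur. Phys. J. A}, 48:67, 2012.

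\bibitem{RS} M.~Reed and B.~Simon. {\em Methods of Modern Mathematical Physics IV: Analysis of Operators}. Academic Press, 1978.

\bibitem{Si} B.~Simon. Resonances in $n$-body quantum systems with dilatation analytic potentials and the foundations of time-dependent perturbation theory. {\em Ann. of Math.}, 97:247--274, 1973.

\bibitem{Sj} J.~Sj\"ostrand. A trace formula and review of some estimates for resonances. In {\em Microlocal Analysis and Spectral Theory}, pages 377--437. Kluwer, 1997.

\bibitem{YYK} H.~Yu, N.~Yapa, and S.~K\"onig. Complex scaling in finite volume. arXiv:2309.03196.
\end{thebibliography}
\end{document}
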